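# The Yoneda embedding in simplicial type theory, in families and without the twisted arrow axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gratzer, Weinberger and Buchholtz constructed the Yoneda embedding of a crisp category in simplicial type theory and proved its universal property. They postulate modalities for opposite and twisted arrow categories, with axioms for both. We show that these postulates are unnecessary: both constructions are definable, and the twisted arrow axiom becomes a theorem. In the resulting weaker theory we prove stronger results. The Yoneda embedding, the functorial Yoneda lemma and free cocompletion under any class of colimits all hold for a non-crisp category varying in a cocartesian family, and the embedding is coherently natural. Finally, in triangulated type theory, we answer their question about removing crispness from the formula for left Kan extensions.

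## 1. Introduction

### 1.1 Previous results

Riehl and Shulman [RS] introduced simplicial type theory and proved a Yoneda lemma for covariant families. Gratzer, Weinberger and Buchholtz constructed the category S of spaces [GWB24]. In [GWB25] they proved three results for a *crisp* (♭-annotated) category C:

- there is a fully faithful functor C → (C^op → S);
- the functorial Yoneda lemma holds;
- for small C, the target is the free cocompletion of C.

These results have two restrictions. First, besides ♭ and ♯, they require modalities op and tw, each with its own axiom. The modality tw is described there as the key technical innovation. Second, C must be crisp, because C and its modal opposite must be mentioned together. So the embedding is not defined for a variable category.

Later work constructs the category of categories [GWB26], verifies directed univalence for simplicial objects in any ∞-topos [CRS], and constructs universal cocartesian fibrations axiomatically [SW]. To our knowledge, neither restriction has been removed.

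### 1.2 New results

Let **STT₀** be the theory of [GWB25] with op, tw and their axioms deleted. As in [GWB25], S is assumed.

For F : C → S, call e : F(c) *universal* if u ↦ u_*e is an equivalence hom(c,x) → F(x) for all x. Let rep(F) be the type of pairs (c,e) with e universal. This is a proposition when C is a category. For a category C **in any context**, define

> C^∨ := Σ_{F : C → S} ♯rep(F),  Tw C := Σ_{F : C^∨} Σ_{c : C} F(c),
>
> PSh C := (C^∨ → S),  y(c) := λF. F(c).

Evaluation C^∨ × C → S will be the hom bifunctor.

Fix a crisp class K of small categories. Let P_K C ⊆ PSh C be the closure of the representables under K-indexed colimits. Let Fun^K(P,E) consist of the functors preserving these colimits. Both are cut out by ♯-predicates. Under ♯ all variables are crisp, so these definitions also make sense in any context.

Consider the following statements.

- **(Y1)** y is an equivalence C ≃ C^∨∨. In particular, y : C → PSh C is fully faithful.
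- **(Y2)** For every F : C^∨, the functor ev_F := λX. X(F) lies in (PSh C)^∨. For every Q : PSh C → S, restriction along y is an equivalence Nat(ev_F, Q) ≃ Nat(F, Qy).
- **(Y3)** Restriction along y is an equivalence Fun^K(P_K C, E) ≃ (C → E).

The opposite f^∨ of a functor f will act by left Kan extension. So (Y2) says that y^∨F = ev_F, that is, the hom bifunctor of PSh C sends (y^∨F, X) to X(F). This is the functorial Yoneda lemma.

**Theorem A** (STT₀). *Let C be a crisp locally small category.*

1. *(Y1) and (Y2) hold.*
2. *Tw satisfies the twisted arrow axiom. That is, there are crisp maps η_n : Δⁿ → Tw Δ²ⁿ⁺¹, natural in [n] and projecting to the two halves of Δ²ⁿ⁺¹, such that σ ↦ Tw(σ)∘η_n is an equivalence ♭(Δ²ⁿ⁺¹ → C) ≃ ♭(Δⁿ → Tw C).*
3. *If C is small, (Y3) holds for every crisp locally small E with K-colimits. If K consists of all small categories, then P_K C = PSh C.*

In the theory of [GWB25], our constructions agree with theirs (Remark 7). So Theorem A implies their three results.

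**Theorem B** (STT₀). *Let C be a crisp cocartesian family of small categories over a crisp category B.*

1. *The families b ↦ C(b)^∨ and b ↦ P_K C(b) are cocartesian, the first has small fibres, and y preserves cocartesian arrows.*
2. *(Y1) and (Y2) hold for C(b) for **every** b : B, crisp or not.*
3. *Let E be a crisp cocartesian family over B. Suppose its crisp fibres are locally small and have K-colimits, and transport along crisp arrows preserves them. Then (Y3) holds for C(b) and E(b) for **every** b : B.*

For example, assume also the category Cat of [GWB26], which classifies crisp cocartesian families. Then Theorem B applies to a variable C : Cat. It gives an involutive functor (−)^∨ : Cat → Cat and makes y natural on Cat. The cocartesian hypothesis cannot be dropped (Example 17).

Write ◯ for nullification at the interval I. A remark in [GWB25, §4.2] asks whether the formula for left Kan extensions in terms of ◯ holds without ♭-annotations. We answer this in *triangulated* type theory, the theory in which S and Cat are constructed.

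**Theorem C** (triangulated type theory). *For every P : I → U, we have ◯Π_i P(i) ≃ Π_i ◯P(i). Consequently, for any functors of categories f : C → D and X : C → S, the family*

> d ↦ ◯ Σ_{c : C} X(c) × hom(fc, d)

*is covariant and is the left Kan extension of X along f. Nothing is assumed crisp.*

**Credit and scope.** In ordinary ∞-category theory, it is classical that C^op is the category of corepresentable functors. Proposition 5 is Lurie's recognition of perfect pairings [HA, §5.2.1]. Also known in that setting are free K-cocompletions [HTT, §5.3.6], naturality of y [HHLN, Ra], and the facts about cylinders and exponentials in Section 6 [AF]. What is new is their derivation from the weaker axioms and the validity of (Y1)–(Y3) in non-crisp contexts. We define opposites only for categories. We do not claim that a postulated op modality agrees with C^∨ in the absence of the tw axiom.

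## 2. Preliminaries

An *object* of a crisp type is a crisp element. An *element* is arbitrary. Constructions from crisp data are crisp, and properties of objects are asserted crisply. A *category* is a Rezk type, and a *groupoid* is an I-null type. *Small* means equivalent to a type in a fixed universe U.

We use the following background, which does not involve op or tw. (F1) is from [RS], and (F2)–(F5) are from [GWB25, §2].

**(F1)** Categories are closed under products and pullbacks, and E^A is a category whenever E is. Covariant and contravariant families have groupoid fibres. Over a category, their total types are categories. In a category, hom(c,−) is covariant and hom(−,c) is contravariant.

If w₀ is initial in W and F is covariant, evaluation Π_w F(w) → F(w₀) is an equivalence. In particular (Π_x hom(c,x) → F(x)) ≃ F(c). We call this last fact *Yoneda*.

For a functor q : E → Z, arrows in the comma category Σ_{z,e} hom(z,qe) are commutative squares:

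> hom((z,e,r), (z′,e′,r′)) ≃ hom(z,z′) ×_{hom(z,qe′)} hom(e,e′).  (1)

**(F2)** ♭ commutes with Σ-types and identity types. A crisp type A is a groupoid if and only if ♭A → A is an equivalence. So arrows between objects of a category may be assumed crisp. Each Δⁿ is a category with objects 0,…,n, whose hom-types are given by its order.

**(F3)** A crisp map is an equivalence if it is one on ♭(Δⁿ → −) for all n. Hence a crisp predicate holds everywhere if it holds along every crisp simplex. For a crisp functor between categories, the Segal condition reduces the test to n = 1. Equivalently, the functor must be surjective on objects and an equivalence on hom-types between objects.

**(F4)** For a crisp predicate φ on a crisp category, Σ_c ♯φ(c) is a category, the *full subcategory* on the objects satisfying φ. Its inclusion is an equivalence on all hom-types. A crisp map factors through it if and only if it does so on objects.

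**(F5)** Each universe U has a subtype S which is a category. Its tautological family is covariant, and transport gives hom_S(A,A′) ≃ (A → A′). Every crisp covariant family of small types factors through S; by (F3), the base may have any size. Thus Nat(F,G) ≃ Π_x (Fx → Gx) for S-valued functors.

In [GWB25], the pointwise criteria for invertibility and for adjoints are deduced from the Yoneda embedding. We need independent proofs.

**Lemma 1.**

(a) *A crisp map of covariant families is an equivalence if it is one at every object.*

(b) *Let π : M → N be a crisp functor of categories and M′ ⊆ M a full subcategory. If hom(m,m′) → hom(πm,πm′) is an equivalence for all objects m of M′ and m′ of M, then it is one for all elements.*

(c) *A crisp natural transformation between maps from a type A to a category E is invertible if it is invertible at every object.*

*Proof.* (a) Since 0 is initial in Δⁿ, a crisp simplex of the total type is a crisp simplex σ of the base together with an object of the fibre over σ(0). Apply (F3).

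(b) The total map over M′ × M is a functor between comma categories. By (F3), it suffices to show that

> Π_i hom(μi, μ′i) → Π_i hom(πμi, πμ′i)

is an equivalence for crisp arrows μ of M′ and μ′ of M. By (1), the source is

> hom(μ0, μ′0) ×_{hom(μ0, μ′1)} hom(μ1, μ′1).

The target has the same form, and π is an equivalence on all three terms.

(c) By (1), the Rezk condition and (F3), the constant map E → E^I is an equivalence onto the full subcategory of invertible arrows. The transformation A → E^I factors through this subcategory by (F4). ∎

For a functor q : E → Z, call r : z → qe *q-universal* if ε ↦ qε∘r is an equivalence hom(e,e′) → hom(z,qe′) for all e′. Such an arrow out of z is unique if it exists. For crisp r it suffices to test objects e′, by Lemma 1(a).

**Lemma 2.** *Let q : E → Z be a crisp functor of categories.*

(a) *A crisp family of arrows r_a : z_a → qe_a that is universal at every object a is universal at every element.*

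(b) *Let Z_q be the full subcategory of objects admitting a universal arrow. There is a crisp functor L : Z_q → E with universal arrows z → qLz for all elements z of Z_q.*

*Proof.* Let M be the comma category and π : M → Z its projection. Let m = (z,e,r) and m′ = (z′,e′,r′). By (1), the fibre of hom(m,m′) → hom(z,z′) over ζ is the fibre of hom(e,e′) → hom(z,qe′) over r′ζ. Hence r is universal if and only if hom(m,m′) → hom(z,z′) is an equivalence for all m′. For "if", take ζ = id.

Let M′ be the full subcategory on the crisp universal arrows. By Lemma 1(b), every element of M′ is universal. With (F4), this gives (a). By (F3), π : M′ → Z_q is an equivalence, and its inverse gives (b). ∎

**Lemma 3** (no crispness). *Let w₀ be initial in W, let A be a contravariant family on W, and let Z be a groupoid. Then restriction (Σ_w A(w) → Z) → (A(w₀) → Z) is an equivalence.*

*Proof.* Lift the unique arrow w₀ → w to an arrow (w₀, r(w,a)) → (w,a). Then r(w₀,a) = a, and every map to Z sends these arrows to identifications. So precomposition with r is an inverse. ∎

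Taking W = I shows that x ↦ (hom(x,x′) → Z) is covariant on any category.

**Lemma 4.** *A crisp category A is small if its identity types and ♭(A^I) are small.*

*Proof.* Each ♭(Δⁿ → A) is small by the Segal condition. The evaluation map Σ_n ♭(Δⁿ → A) × Δⁿ → A is surjective by (F3). A type with small identity types that receives a surjection from a small type is small [Ri]. ∎

## 3. Opposites and the Yoneda embedding

Let C be crisp and locally small. For an object c, (F5) gives h^c := hom(c,−) : C → S. Pairs (F,e) with e : F(c) universal form a contractible type, with centre (h^c, id_c). Hence c ↦ h^c is an equivalence ♭C ≃ ♭(C^∨). Yoneda gives

> hom(h^c, F) ≃ F(c) for all F : C^∨.  (2)

In particular hom(h^c, h^d) ≃ hom(d,c). Equation (2) also says that id_c, which lies in h^c(c) = y(c)(h^c), is universal for y(c) as well as for h^c.

**Proposition 5.** *Let Φ : D × C → S be a crisp functor, with D and C categories. Call a crisp e : Φ(d,c) biuniversal if it is universal for both Φ(d,−) and Φ(−,c). Suppose every object of D and every object of C occurs in a biuniversal element. Then d ↦ Φ(d,−) is an equivalence D ≃ C^∨.*

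*Proof.* The functor lands in C^∨ by (F4), and it is surjective on objects by hypothesis. For biuniversal e : Φ(d,c), consider

> hom(d,d′) → Nat(Φ(d,−), Φ(d′,−)) → Φ(d′,c),

where the second map evaluates at e. That map is an equivalence because e is universal for Φ(d,−). The composite is transport of e, which is an equivalence because e is universal for Φ(−,c). So the first map is an equivalence, and (F3) applies. ∎

Applying this to the pairing C × C^∨ → S, (c,F) ↦ F(c), **proves (Y1)**. The proposition also shows that C^∨ does not change when the universe is enlarged.

For f : C → D, call θ : F → F′f a *Kan unit* if it is universal for the restriction functor f^* : S^D → S^C. We will repeatedly use:

> (∗) If θ sends a universal element of F to a universal element of F′, then θ is a Kan unit.

Indeed, if the first element lies over c, Yoneda identifies Nat(F′,G) → Nat(F,Gf) with the identity of G(fc).

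**Construction 6.** Let f : C → D be a crisp functor of locally small categories. By (∗), each h^c has a Kan unit with target h^{fc}. Lemma 2(b) and (F4) therefore give a functor f^∨ : C^∨ → D^∨ with Kan units

> θ_{F,c} : F(c) → (f^∨F)(fc)  (F : C^∨, c : C).

At objects, θ preserves universal elements. Define Tw(f)(F,c,e) := (f^∨F, fc, θe).

Kan units compose, so (−)^∨ and Tw preserve identities and composites. Reading θ as a map y(c) → y(fc)∘f^∨, we get f^∨∨y = yf from (∗) and Lemma 2(a).

**Proof of (Y2).** We prove it with PSh C replaced by any full subcategory P containing the y(c). We have ev_F∘y = F by definition. For F = h^c, Yoneda on C^∨ gives hom(y(c),X) ≃ X(h^c). So id_c : ev_F(y(c)) is universal for ev_F.

By (F4), ev_F lies in P^∨ for all F. By (∗), the identity F → ev_F∘y is a Kan unit at every object F. By Lemma 2(a), it is a Kan unit at every element. ∎

**Remark 7.** In [GWB25, §3.1], the modality tw is used to build Φ : C^op × C → S, and the identity elements of Φ are shown to be biuniversal. By Proposition 5, C^op ≃ C^∨, and Φ becomes evaluation. Their twisted arrow category and Yoneda embedding therefore become ours. Their action of a functor on Φ preserves identity elements. By (∗) and Lemma 2(a), it is the action of Construction 6.

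## 4. The twisted arrow axiom

We prove Theorem A(2). By the Segal condition, a crisp simplex in a category is the same as a chain of crisp arrows. Define an *n-ladder* in C to be the following crisp data:

- a chain a_n → ⋯ → a₀ → b₀ → ⋯ → b_n in C, with arrows α_k : a_k → a_{k−1} and middle arrow w : a₀ → b₀;
- a chain F₀ → ⋯ → F_n in C^∨, with arrows φ_k : F_{k−1} → F_k;
- universal elements e_k : F_k(a_k);
- identifications (α_k)_* e_k = φ_k(e_{k−1}).

Let Lad_n(C) be the type of ladders. Let T_n(C) be the type of crisp triples consisting of a chain F_•, a chain b_•, and an element of F₀(b₀). There are three maps

> ♭(Δ²ⁿ⁺¹ → C) ← Lad_n(C) → T_n(C) ← ♭(Δⁿ → Tw C),

and each is an equivalence.

1. The first keeps the chain in C. Given this chain, each pair (F_k, e_k) ranges over a contractible type. By Yoneda, so does each φ_k together with its identification.
2. The second returns (F_•, b_•, w_*e₀). Given its value, each pair (a_k, e_k) ranges over the contractible type rep(F_k). By universality of e_k, each α_k with its identification ranges over a contractible type. The same holds for w, by universality of e₀.
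3. The third keeps the two projections and the element at vertex 0. It is an equivalence because evaluation is a covariant family on C^∨ × C.

A functor f acts on ladders and on T_n by applying f, f^∨ and θ. The required identifications come from the naturality of θ in both variables. The first and third maps commute with this action by construction. The second does because θ(w_*e₀) = (fw)_*θ(e₀).

We obtain equivalences ψ_C : ♭(Δ²ⁿ⁺¹ → C) ≃ ♭(Δⁿ → Tw C) with ψ_D(fσ) = Tw(f)∘ψ_C(σ). Put η_n := ψ(id). Then Tw(σ)∘η_n = ψ_C(σ), so the required map is an equivalence.

It remains to check the compatibilities. By (2) and (F3), the chain hⁿ → ⋯ → h⁰ is an equivalence Δⁿ ≃ (Δⁿ)^∨. In Δ^N, (Δ^N)^∨ and Tw Δ^N, hom-types between objects are propositions. So crisp simplices in these categories are determined by their vertices.

The objects of Tw Δ^N are the pairs a ≤ b, and η_n(k) = (n−k, n+1+k). This identifies the two projections of η_n. For crisp g : Δⁿ → Δᵐ, the doubled map Δ²ⁿ⁺¹ → Δ²ᵐ⁺¹ sends this pair to (m−gk, m+1+gk) = η_m(gk). This is naturality in [n].

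Finally, the symmetry Tw C ≃ Tw(C^∨) postulated in [GWB25] is (F,c,e) ↦ (y(c),F,e). It is an equivalence by (Y1). ∎

## 5. Free cocompletions

A colimit of d : J → E is a universal arrow from d to the constant-diagram functor E → E^J. Existence and preservation of colimits refer to crisp diagrams.

**Lemma 8.** *In the situation of Lemma 2(b), let d : J → Z_q be crisp with colimit z in Z. If Ld has a colimit in E, then z lies in Z_q and L preserves this colimit.*

*Proof.* For all e,

> hom(z,qe) ≃ Π_j hom(dj,qe) ≃ Π_j hom(Ldj,e) ≃ hom(colim Ld, e).

By Yoneda, this equivalence comes from a universal arrow, so z lies in Z_q. The universal arrows are natural. So under hom(Lz,e) ≃ hom(z,qe), the composite of the first two equivalences is composition with the image of the cocone under L. ∎

**Lemma 9.** *For a crisp type A, the category S^A has small colimits. A crisp cocone in S^A is a colimit if it is one at every object of A.*

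*Proof.* For crisp d : J → S, cocones with vertex Z are maps Σ_j d(j) → Z. So ◯Σ_j d(j) is a colimit.

Apply Lemma 2 to S → S^J. Part (b) gives any crisp diagram in S^A a cocone that is a colimit at every element of A. Part (a) shows that it suffices to check this at objects. Such a cocone is a colimit in S^A, as one sees by taking the product of the universal properties over A. ∎

Now let C be crisp and small. Then C^∨ is small by Lemma 4, univalence and (2). So PSh C is locally small.

The objects of P_K C form the least class that contains the y(c) and is closed under K-colimits in PSh C. This is a proposition-valued inductive family, and we argue by induction on it.

**Lemma 10.** *Every object X of PSh C is the colimit of y over the small category Σ_x hom(y(x),X).*

*Proof.* By Lemma 9, it suffices to evaluate the tautological cocone at each h^c. There it is the map

> Σ_x hom(c,x) × hom(y(x),X) → X(h^c),  (x,u,ξ) ↦ ξ(u).

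Apply Lemma 3 with W = Σ_x hom(c,x). Maps from the source into a groupoid are the same as maps from the fibre hom(y(c),X) over (c,id_c). On this fibre, the displayed map is the Yoneda equivalence. ∎

So P_K C = PSh C when K contains all small categories. By (F3), the next proposition completes the proof of Theorem A.

**Proposition 11.** *Put P = P_K C, and let E be crisp and locally small with K-colimits.*

(i) *Every crisp f : C → E extends along y to a K-cocontinuous functor P → E.*

(ii) *If G : P → E is crisp and K-cocontinuous, then Nat(G,H) → Nat(Gy,Hy) is an equivalence for every H : P → E.*

*Proof.* As in [GWB25], we use a nerve functor. Define N : E → PSh C by N(e)(F) := (f^∨F)(e). Construction 6 gives arrows θ_c : y(c) → N(fc). For an object c, the induced map

> hom(fc,e) → hom(y(c),Ne) ≃ (f^∨h^c)(e)

is transport of the universal element θ(id_c). So θ_c is N-universal at objects, and hence at all c by Lemma 2(a).

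By Lemma 8 and induction, every object of P has an N-universal arrow. The resulting functor L : P → E is K-cocontinuous by Lemma 8. It satisfies Ly = f by uniqueness of universal arrows. This proves (i).

We first prove (ii) for G = L. Put Q_F(X) := N(HX)(F). The universal arrows give

> Nat(L,H) ≃ Π_{X : P} hom(X, NHX) ≃ Π_{F : C^∨} Nat(ev_F, Q_F).

Substituting X = y(c) gives Nat(Ly,Hy) ≃ Π_F Nat(F, Q_F y), compatibly with restriction. Each factor of the restriction map is an equivalence by (Y2) for P.

For general G, take f = Gy. By the case just proved, the identification Ly = Gy extends to a crisp α : L → G. Suppose α is invertible at the objects of a K-diagram. Then it is invertible on the whole diagram by Lemma 1(c), and hence at the colimit, which both functors preserve. By induction and Lemma 1(c), α is invertible. So G = L. ∎

## 6. Exponentials of cocartesian families

Let p : X → B be a functor of categories. An arrow v : x → x′ is *cocartesian* if

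> hom(x′,z) → hom(x,z) ×_{hom(px,pz)} hom(px′,pz)

is an equivalence for all z. For crisp v it suffices to test objects z, by Lemma 1(a).

We use the following facts from [BW]. Cocartesian lifts are unique, and cocartesian arrows compose. Cocartesian fibrations are closed under pullback and composition. The functor p is a cocartesian fibration if and only if q : X^I → X ×_B B^I has a left adjoint with invertible unit, and this adjoint then selects the cocartesian lifts.

**Lemma 12.** *A crisp functor p is a cocartesian fibration if every object of X ×_B B^I has a cocartesian lift. A crisp functor between such fibrations over B preserves cocartesian arrows if it preserves the crisp ones.*

*Proof.* If v is cocartesian, then (1) and pasting of pullbacks give hom(v,v′) ≃ hom(qv,qv′). By (F3), q restricts to an equivalence on the full subcategory of cocartesian arrows. By Lemma 1(b), its inverse is left adjoint to q. The second assertion follows from (F4). ∎

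For a cocartesian family and u : b → b′, write τ_u x : x → u_!x for the cocartesian lift. Write hom_u for the type of arrows over u.

**Lemma 13** (cylinder). *Let X → I be a crisp cocartesian fibration with fibres X₀, X₁ and transport f : X₀ → X₁. Let M be the pushout type obtained by gluing X₀ × I to X₁ along f at the end 1. Let κ : M → X be induced by the cocartesian lifts. Then κ^* : E^X → E^M is an equivalence for every crisp category E.*

*Proof.* **Reduction.** By (F3), applied to the categories Δⁿ → E, it suffices to prove ♭(E^X) ≃ ♭(E^M) for all E. Enlarge the universe so that X and E are small. By (Y1), E is a full subcategory of S^A, where A = E^∨ is small.

Every object of X lies in X₀ or X₁. So a crisp map X → S^A lands in E if and only if its restriction to M does. We may therefore take E = S^A. Replacing X by X × A, we may take E = S.

**The inverse.** For crisp G : M → S, put

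> (κ_*G)(x) := Π_{m : M} (hom(x,κm) → G(m)).

This family is covariant by Lemma 3, so it defines a functor X → S. Evaluation at the identity gives a map ε_m : (κ_*G)(κm) → G(m). We claim that ε is an equivalence.

By the universal property of M, the category S^M is the comma category of triples (G₀, G₁, G₀ → G₁f). (Compare the treatment of cocommas in [SW].) For an object x of X, formula (1) gives

> (κ_*G)(x) ≃ Nat(h^x|X₀, G₀) ×_{Nat(h^x|X₀, G₁f)} Nat(h^x|X₁, G₁).

- If x lies in X₁, then h^x|X₀ is empty. So the pullback is G₁(x), by evaluation at id_x.
- If x lies in X₀, then h^x|X₀ and h^x|X₁ have universal elements id_x and τx. The structure map sends the first to the second. So the pullback is G₀(x) ×_{G₁(fx)} G₁(fx) ≃ G₀(x), again by evaluation at id_x.

By Lemma 1(a), ε is an equivalence over X₀ × I and over X₁. These cover M, which proves the claim.

For crisp F : X → S, transport gives a map F → κ_*(Fκ). At each object κm, its composite with ε_m is the identity. So it is an equivalence, by Lemma 1(a). Thus κ_* is inverse to κ^* on crisp functors. ∎

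For families C and E over B, put [C,E] := Σ_b (C(b) → E(b)).

**Proposition 14.** *Let C and E be crisp cocartesian families, of any size, over a crisp category B. Then [C,E] is a category. For crisp u : b → b′, evaluation on the arrows τ_u x gives*

> hom_u(G,G′) ≃ Π_{x : C(b)} hom_u(Gx, G′(u_!x)) ≃ Nat(u_!G, G′u_!).  (3)

*Proof.* Write ΣE for the total category of E, and regard ΣE and B as constant families. Then [C,E] is the pullback of [C,ΣE] → [C,B] along b ↦ (b, λx.b). So for the first claim we may take E constant.

**Segal condition.** We use (F3) and the Segal condition for B. Fix a crisp σ : Δⁿ × Δ² → B, and let X be the total category of Cσ. It suffices to show that restriction E^X → E^{X|Λ} is an equivalence, where Λ ⊆ Δ² is the inner horn.

The map X → Δ² is a cocartesian fibration. Write X₀, X₀₁ and so on for its restrictions to faces. Its composite with the map Δ² → I sending 0 to 0 and 1, 2 to 1 is also cocartesian. This composite has fibres X₀ and X₁₂, and has the same lifts of 0 → 1 as X₀₁ → I. Two applications of Lemma 13 give

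> E^X ≃ E^{X₀×I} ×_{E^{X₀}} E^{X₁₂},  E^{X₀₁} ≃ E^{X₀×I} ×_{E^{X₀}} E^{X₁}.

By pullback cancellation, E^X ≃ E^{X₀₁} ×_{E^{X₁}} E^{X₁₂} ≃ E^{X|Λ}.

**Rezk condition.** A Segal type is Rezk if and only if it is null for the walking bi-invertible arrow [BW, §4.2]. Null types are closed under Σ, and both B and each C(b) → E are null.

**Formula (3).** Pull C and E back along u, obtaining categories X and Y over I. Arrows of [C,E] over u are functors X → Y over I. By Lemma 13, applied with targets Y and I, these are the maps M → Y over I. Fixing their restrictions G and G′ to the two ends gives the first equivalence. The second is the cocartesian property of E. ∎

For E = S, write ĝ : G → G′u_! for the transformation corresponding to g under (3).

**Lemma 15.** *A crisp arrow g : G → G′ of [C,S] over u is cocartesian if ĝ is a Kan unit along u_!.*

*Proof.* Let v be a crisp arrow composable with u, and let g′ : G′ → G″ lie over v. The composites τ_v∘τ_u are cocartesian lifts of vu, and we use them in (3).

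Over the triangle in B composing u and v, fill the horn (g,g′) and the horn (τ_u x, τ_v(u_!x)). Evaluate the first filler on the second. The resulting triangle in S shows that g′g corresponds to (ĝ′u_!)∘ĝ. So precomposition hom_v(G′,G″) → hom_{vu}(G,G″) is identified with

> Nat(G′, G″v_!) → Nat(G, G″v_!u_!),  β ↦ (βu_!)∘ĝ.

This is an equivalence because ĝ is a Kan unit. These maps, as v varies, are the fibres of the map in the definition of a cocartesian arrow. ∎

**Corollary 16.** *Let T ⊆ [C,S] be a full subcategory. Suppose that every object of T has, along u_! for every crisp u out of its base point, a Kan unit with target in T. Then T → B is a cocartesian fibration. Its transport along a crisp u is the restriction of the functor L of Lemma 2(b) for (u_!)^*.*

*Proof.* The first claim follows from Lemmas 15 and 12. By uniqueness of cocartesian lifts, the transformation corresponding to τ_u G is a Kan unit at each object G. By Lemma 2(a), it is one at each element. This gives the second claim. ∎

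## 7. Proof of Theorem B

**Step 1: C^∨ is cocartesian with small fibres.** The total type of C^∨ is a full subcategory of [C,S]. By (∗) and Corollary 16, it is cocartesian over B, with transport (u_!)^∨. The lift of h^c along a crisp u is the arrow g : h^c → h^{u_!c} with ĝ(id_c) = id.

Smallness is a proposition, so by (F3) we may check it when B = Δⁿ. The total category of C^∨ then has small identity types and the same objects as ΣC. Its hom-types between objects are small by (3). So it is small by Lemma 4, and so are its fibres.

**Step 2: y preserves cocartesian arrows.** By Step 1 and Proposition 14, the total type [C^∨,S] of PSh C is a category. Let v : c → c′ be a crisp cocartesian arrow of ΣC over u. Let g : h^c → h^{c′} be the lift from Step 1.

The transformation corresponding to y(v) has, at h^c, the component

> i ↦ y(v(i))(g(i)) = g(i)(v(i)).

This is the component of ĝ at c, so it sends id_c to id_{c′}. These elements are universal for y(c) and y(c′). By (∗) and Lemma 15, y(v) is cocartesian.

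**Step 3: (Y1).** By (F4), y defines a functor ΣC → ΣC^∨∨ over B. It is surjective on objects by Theorem A. For objects c, d and crisp u, Step 2 identifies hom_u(c,d) → hom_u(yc,yd) with

> hom(u_!c, d) → hom(y(u_!c), yd).

This is an equivalence by Theorem A. By (F3), the functor is an equivalence of total types. Hence it is an equivalence on the fibre over every b : B.

**Step 4: P_K C is cocartesian.** Fix a crisp u : b → b′. Let q : PSh C(b′) → PSh C(b) be restriction along (u_!)^∨. By Step 2, each y(c) has a q-universal arrow with target y(u_!c). By Lemmas 8 and 9 and induction, every object of P_K C(b) has one with target in P_K C(b′).

So Corollary 16 applies, and the transport functors are K-cocontinuous by Lemma 8. With Step 2 and Lemma 12, this proves part 1. In particular u_!y = yu_!, and restriction along y commutes with the equivalences (3).

**Step 5: (Y2).** By Step 4, with K the class of all small categories, PSh C is cocartesian. So restriction along y is a crisp functor of categories

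> q : [PSh C, S] → [C,S].

Consider the identity arrows (b,F) → q(b,ev_F), indexed by the total type of C^∨. Let (b,F) and (b′,Q) be objects, and let u : b → b′ be crisp. By (3), the map hom_u(ev_F,Q) → hom_u(F,Qy) is

> Nat(ev_F, Qu_!) → Nat(F, Qu_!y).

This is an equivalence by Theorem A. So these arrows are q-universal at objects, and hence at all elements by Lemma 2(a).

Now take b′ = b and pass to the fibre over id_b. This gives Nat(ev_F,Q) ≃ Nat(F,Qy) for arbitrary b, F and Q. Also, ev_F lies in (PSh C(b))^∨ by (F4). With Step 3, this proves part 2.

**Step 6: (Y3).** The type Σ_b Fun^K(P_K C(b), E(b)) is a full subcategory of the category [P_K C, E]. Restriction along y maps it to [C,E] over B. This functor is surjective on objects by Proposition 11(i). For objects G, G′ and crisp u, formula (3) identifies its action on hom_u with

> Nat(u_!G, G′u_!) → Nat(u_!Gy, G′u_!y).

The functor u_!G is K-cocontinuous by hypothesis. So this map is an equivalence by Proposition 11(ii). By (F3), restriction is an equivalence of total types, and hence of all fibres. ∎

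**Example 17.** The statement (Y3) fails for general families of categories. Take C(i) := (i = 0) over I, take E = S, and let K contain all small categories. Each C(i) is a proposition, hence a category.

If (Y3) held for all i, the constant functors at 1 would extend to a crisp family G_i : Fun^K(PSh C(i), S). Consider the arrow i ↦ G_i(λF.1) in S. At i = 0, the presheaf λF.1 is representable, so the source is 1. At i = 1, the category C(1)^∨ is empty, so λF.1 is initial and the target is ∅. Directed univalence would give a function 1 → ∅, a contradiction.

## 8. Proof of Theorem C

In triangulated type theory [GWB24], I is a bounded distributive lattice, not assumed linear, and it is *tiny*. This means that every crisp A has a crisp type A_I and a crisp map ε : (A_I)^I → A such that k ↦ ε∘k^I is an equivalence

> ♭(W → A_I) ≃ ♭(W^I → A)

for all crisp W. Of our earlier results we use only Lemma 3, whose proof is unchanged.

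Call a map *modal* if its fibres are I-null, and *connected* if ◯ of each fibre is contractible. These classes form an orthogonal factorization system [RSS]. For crisp maps g and p, write g ⊥ p if the square of ♭-mapping types for their lifting problems is a pullback. Transposition, as in [LOPS], gives

> g ⊥ p_I if and only if g^I ⊥ p.

A crisp map p : Y → Z is modal if and only if Y → Y^I ×_{Z^I} Z is an equivalence. This holds if and only if (W × I → W) ⊥ p for all crisp W.

The map (W × I)^I → W^I has fibres I^I. It is connected, because j ↦ λi. j∧φ(i) is an arrow from the constant function 0 to any φ : I^I. Hence p_I is modal whenever p is crisp and modal.

So if g is crisp and connected, then g^I ⊥ p for every crisp modal p. Factor g^I = p∘l with l connected and p modal. Orthogonality gives s with s∘g^I = l and ps = id. Uniqueness of lifts for l against p gives sp = id. Thus g^I is connected.

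Apply this to the connected map Σ_{A : U} A → Σ_{A : U} ◯A. Over any P : I → U, it shows that Π_i P(i) → Π_i ◯P(i) is connected. Its target is I-null, which proves the first assertion.

Now put P(d) := Σ_c X(c) × hom(fc,d), and let δ : I → D. By the first assertion, covariance of ◯P follows once we show that ◯ inverts the evaluation map Π_i P(δi) → P(δ0). Covariance of X gives

> Π_i P(δi) ≃ Σ_c X(c) × Σ_{γ : c/C} A(γ),  where A(γ) := hom_{D^I}(fγ, δ).

The family A is contravariant, and id_c is initial in the coslice c/C. By Lemma 3, ◯ inverts A(id_c) → Σ_γ A(γ). The composite of this map with evaluation at 0 is

> Π_i hom(fc,δi) → hom(fc,δ0),

which is an equivalence by covariance. So ◯ inverts Σ_γ A(γ) → hom(fc,δ0), and hence it inverts the sum of these maps. Thus ◯P is covariant.

Finally, for any covariant family Y on D, the universal property of ◯ and Yoneda give

> Π_d (◯P(d) → Y(d)) ≃ Π_c (X(c) → Π_d (hom(fc,d) → Y(d))) ≃ Π_c (X(c) → Y(fc)).

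This is the universal property of the left Kan extension. ∎

## References

- [AF] D. Ayala, J. Francis. *Fibrations of ∞-categories.* arXiv:1702.02681.
- [BW] U. Buchholtz, J. Weinberger. *Synthetic fibered (∞,1)-category theory.* arXiv:2105.01724.
- [CRS] E. Cavallo, E. Riehl, C. Sattler. *Directed univalence for simplicial objects in an ∞-topos.* arXiv:2607.02420.
- [GWB24] D. Gratzer, J. Weinberger, U. Buchholtz. *Directed univalence in simplicial homotopy type theory.* arXiv:2407.09146.
- [GWB25] D. Gratzer, J. Weinberger, U. Buchholtz. *The Yoneda embedding in simplicial type theory.* LICS 2025; extended version, arXiv:2501.13229.
- [GWB26] D. Gratzer, J. Weinberger, U. Buchholtz. *The ∞-category of ∞-categories in simplicial type theory.* arXiv:2602.02218.
- [HA] J. Lurie. *Higher Algebra.* 2017.
- [HHLN] R. Haugseng, F. Hebestreit, S. Linskens, J. Nuiten. *Two-variable fibrations, factorisation systems and ∞-categories of spans.* Forum Math. Sigma, 2023.
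- [HTT] J. Lurie. *Higher Topos Theory.* Princeton University Press, 2009.
- [LOPS] D. Licata, I. Orton, A. Pitts, B. Spitters. *Internal universes in models of homotopy type theory.* FSCD 2018.
- [Ra] M. Ramzi. *An elementary proof of the naturality of the Yoneda embedding.* arXiv:2209.12575.
- [Ri] E. Rijke. *The join construction.* arXiv:1701.07538.
- [RS] E. Riehl, M. Shulman. *A type theory for synthetic ∞-categories.* Higher Structures 1, 2017.
- [RSS] E. Rijke, M. Shulman, B. Spitters. *Modalities in homotopy type theory.* Log. Methods Comput. Sci. 16, 2020.
- [SW] C. Sattler, D. Wärn. *A synthetic construction of universal cocartesian fibrations.* arXiv:2603.28688.
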